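\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bR{\mathbb{R}}\def\bC{\mathbb{C}}\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}\def\bT{\mathbb{T}}\def\bE{\mathbb{E}}
\def\cL{\mathcal{L}}\def\cH{\mathcal{H}}\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}\def\cS{\mathcal{S}}\def\cN{\mathcal{N}}
\def\lan{\langle}\def\ran{\rangle}\def\eps{\varepsilon}

\begin{document}

\title[Spectral multipliers for the twisted Laplacian]{A characterization of the spectral multipliers for the twisted Laplacian on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral multipliers of the twisted Laplacian and of the Hermite operator that map $M^p_{s_1}$ into $M^q_{s_2}$, for all $1\le p,q\le\infty$, all real $s_1,s_2$ and all dimensions. In particular, unweighted transference between the two operators holds in both directions and at each single exponent. The criterion comes from a norm equivalence, valid for arbitrary mixed norms, between a spectral multiplier and a convolution along the classical orbits. We deduce sharp estimates for eigenprojections, oscillating multipliers and fractional heat flows. We also show that special Hermite expansions converge in $M^{p,q}$ if and only if $1<p=q<\infty$.
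\end{abstract}
\maketitle

\section{Introduction}

The \emph{twisted Laplacian}, also called the special Hermite operator or the Landau Hamiltonian, acts on functions of $(x,y)\in\bR^{2d}$ by
\[
\cL=-\sum_{j=1}^d\Big[\big(\partial_{x_j}-\tfrac i2y_j\big)^2+\big(\partial_{y_j}+\tfrac i2x_j\big)^2\Big].
\]
It shares the spectrum $d+2\bN$, where $\bN=\{0,1,\dots\}$, with the Hermite operator $\cH=-\Delta+|x|^2$ on $\bR^d$. Let $Q_k$ and $P_k$ be the respective projections for the eigenvalue $d+2k$. For a function $m$ of at most polynomial growth we put $m_k=m(d+2k)$ and
\[
m(\cL)=\sum_{k\in\bN}m_kQ_k,\qquad m(\cH)=\sum_{k\in\bN}m_kP_k.
\]
Our aim is to decide when these operators are bounded between modulation spaces.

\subsection{Phase space analysis}
Let $V_gf(x,\xi)$ be the Gabor transform of $f$ with a Schwartz window $g\neq0$. For $1\le p,q\le\infty$ and $s\in\bR$, the space $M^{p,q}_s$ consists of the temperate distributions with
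\[
\|f\|_{M^{p,q}_s}=\big\|\,\|\lan(x,\xi)\ran^sV_gf(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}<\infty .
\]
Exchanging $x$ and $\xi$ in the two norms gives the amalgam space $W^{p,q}_s$. We omit $q$ if $q=p$, and $s$ if $s=0$.

Trapasso \cite{T} proved a transference principle: boundedness of $m(\cH)$ on \emph{all} the spaces $M^p$ implies the same for $m(\cL)$. He applied it to $\cL^{-\delta/2}e^{it\cL^{\gamma/2}}$ with $\gamma\le1$. By a different method he obtained upper bounds on mixed-norm spaces for $e^{-t\cL^\nu}$ with $0<\nu\le1$. Among the problems left open in \cite{T} are transference at a single exponent, a characterization of the $M^p$ multipliers, sharp bounds for $Q_k$, and oscillating multipliers on a wider range of spaces.

For $\cH$, Bhimani, Balhara and Thangavelu \cite{BBT} showed that Fourier multipliers of $L^p$ on the torus give multipliers of $M^p$. This sufficient condition was recently used by Jaming and Speckbacher \cite{JS} to study Hermite expansions in $M^p$.

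\subsection{A characterization of the spectral multipliers}
Fix $0\le\chi\in C_c^\infty((-1,1))$ with $\sum_{n\in\bZ}\chi(\cdot-n)=1$, and set $\chi_n(k)=\chi(\sqrt k-n)$ for $k,n\in\bN$. Let $\|c\|_{p\to q}$ be the norm of a sequence $c$ as a Fourier multiplier $L^p(\bT)\to L^q(\bT)$. The unweighted form of Theorem \ref{thm-char} is the following.

\begin{theorem*}
For $d\ge1$ and $1\le p\le q\le\infty$,
\[
\|m(\cL)\|_{M^p\to M^q}\asymp\|m(\cH)\|_{M^p\to M^q}\asymp\sup_{n\in\bN}\,(1+n)^{\frac1q-\frac1p}\big\|(m_k\chi_n(k))_k\big\|_{p\to q}.
\]
\end{theorem*}

The full statement also covers weights and the range $p>q$. Two consequences are
\[
\|Q_k\|_{M^p\to M^q}\asymp(1+k)^{-\frac12(\frac1p-\frac1q)}\quad(p\le q),\qquad
\|e^{it\sqrt{\cL}}\|_{M^p\to M^p}\asymp\lan t\ran^{\frac12|\frac1p-\frac12|}.
\]
Moreover, $\cL^{-\delta/2}e^{it\cL^{\gamma/2}}$ is bounded on $M^p$ with $\delta=0$ for all $\gamma\le2$, and the loss for $\gamma>2$ is $\min\{\gamma-2,1\}|1/p-1/2|$ (Theorem \ref{thm-osc}). The same holds for $\cH$, where \cite{BBT} requires $\delta>d\gamma|1/p-1/2|$.

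\subsection{Mixed norms and classical orbits}
Transference from $\cH$ to $\cL$ is false on $M^{p,q}$ when $p\ne q$. Indeed, for $m_k=(-1)^k$ the operator $m(\cH)$ is the reflection, while $m(\cL)$ is unbounded by (i) below. What holds for all indices is a transference to the classical flow, whose orbits are circles. Theorem \ref{thm-transf} shows that the norm of $m(\cL)\colon M^{p_1,q_1}_{s_1}\to M^{p_2,q_2}_{s_2}$ is comparable to the best constant in an inequality for convolutions along separated families of orbits. It leads to the following results.

\begin{theorem*}
Let all Lebesgue exponents belong to $[1,\infty]$.
\begin{enumerate}
\item[(i)] Let $p\ne q$, $1<\gamma\le2$ and $t\neq0$, with $t\notin\pi\bZ$ if $\gamma=2$. Then $\cL^{-\delta/2}e^{it\cL^{\gamma/2}}$, $\delta\ge0$, is bounded on $M^{p,q}$ if and only if $\delta>2d(\gamma-1)|1/p-1/q|$. There is no loss for $0<\gamma\le1$.
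\item[(ii)] For every $\nu>0$ and $q_1\le q_2$, uniformly in $t>0$,
\[
\|e^{-t\cL^\nu}\|_{M^{p_1,q_1}\to M^{p_2,q_2}}\asymp e^{-td^\nu}\min\{t,1\}^{-\frac d\nu(\frac1{p_2}-\frac1{p_1})_+}.
\]
\item[(iii)] The series $\sum_kQ_kf$ converges in $M^{p,q}$ for every $f\in M^{p,q}$ if and only if $1<p=q<\infty$.
\end{enumerate}
\end{theorem*}

We also describe explicitly the multipliers that are bounded on every $M^{p,q}$ (Theorem \ref{thm-all}). For $d=1$ we find the growth exponent of $Q_k$ on each $M^{p,q}$ (Theorem \ref{thm-proj}).

\subsection{Comments and open problems}
Decomposing a Taylor series into blocks adapted to a radial weight is an established method in one complex variable. See Garling--Wojtaszczyk \cite{GW} and Lusky \cite{L}, and, for coefficient multipliers, Lusky--Taskinen \cite{LT} and Bonet--Lusky--Taskinen \cite{BLT}. Through the Bargmann transform, the case of $\cH$ with $d=1$ and $p=q$ in our criterion belongs in substance to that theory, and we claim no novelty for it.

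The Poisson weights used below also appear in \cite{JS}, and the case $p=q$ of (iii) has Hermite counterparts in \cite{GW,L,JS}. For $p\ne q$ we adapt Fefferman's use of Besicovitch sets \cite{F}. Losses proportional to $|1/p-1/q|$ are known for Fourier integral operators \cite{CN}.

For $p\ne q$ our general criterion is a vector-valued inequality, and it can be hard to evaluate. Already for $Q_k$ it involves a Nikodym maximal function for circles in $\bC^d$. We do not determine the growth of $Q_k$ on $M^{p,q}$ for $d\ge2$ and $p\ne q$, nor the loss in (i) for $\gamma>2$.

\section{Preparation}

\subsection{Notation}
Implicit constants may depend on $d$, on $\chi$ and on the exponents, but not on $m$. We write $\lan x\ran=(1+|x|^2)^{1/2}$, and $u\cdot v=\sum u_jv_j$ on $\bC^d$. The circle $\bT=\bR/2\pi\bZ$ carries the normalized measure. We identify $m$ with $(m_k)$ and extend sequences from $\bN$ to $\bZ$ by zero. Put $\check c(\theta)=\sum c_ke^{ik\theta}$ and $\nabla c_k=c_k-c_{k-1}$. Then
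\begin{equation}\label{eq-carlson}
\|bc\|_{p\to q}\le\|\check b\|_{L^1}\|c\|_{p\to q},\qquad \|\check b\|_{L^1}\lesssim\|b\|_{\ell^2}^{1/2}\|\nabla b\|_{\ell^2}^{1/2}.
\end{equation}
The second bound is the Carlson--Beurling inequality: split the integral at $|\theta|=\|\nabla b\|_{\ell^2}/\|b\|_{\ell^2}$, and use Cauchy--Schwarz and Parseval on each part.

\subsection{Tools from Gabor analysis}
We use the standard properties of the Bargmann transform \cite[Section 3.4]{G}. On $\bR^{2d}$ we normalize it as
\[
Bf(\alpha,\beta)=(2\pi)^{-d/2}\int f(x,y)\,e^{-\frac14(|x|^2+|y|^2)+x\cdot\alpha+y\cdot\beta-\frac12(\alpha\cdot\alpha+\beta\cdot\beta)}\,dx\,dy,\qquad\alpha,\beta\in\bC^d.
\]
It turns $x_j/2-\partial_{x_j}$ into $\alpha_j$ and $x_j/2+\partial_{x_j}$ into $\partial_{\alpha_j}$, and similarly for $y_j$ and $\beta_j$. In the unitary coordinates $\bar a=(\alpha-i\beta)/\sqrt2$, $u=-(\alpha+i\beta)/\sqrt2$, this gives
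\[
B\cL B^{-1}=d+(\alpha+i\beta)\cdot(\partial_\alpha-i\partial_\beta)=d+2\,u\cdot\partial_u .
\]
So $m(\cL)$ multiplies by $m_k$ the part of $Bf$ that is homogeneous of degree $k$ in $u$. It is continuous on $\cS$ and on $\cS'$.

For $X=(a,u)\in\Omega=\bC^d\times\bC^d$ set $\cG f(X)=e^{-|X|^2/2}Bf(\alpha,\beta)$. Then $\cG f(X)=\lan f,\phi_X\ran$ for a Gaussian wave packet $\phi_X$, and
\begin{equation}\label{eq-gram}
\cG\phi_{X'}(X)=e^{\bar a\cdot a'+u\cdot\overline{u'}-\frac12(|X|^2+|X'|^2)},\qquad|\cG\phi_{X'}(X)|=e^{-\frac12|X-X'|^2}.
\end{equation}
Up to a constant, $|\cG f(X)|$ is the modulus of a Gabor transform of $f$ with Gaussian window, at the position $z=x+iy$ and the frequency $\zeta=\xi+i\eta$ given by
\[
a-u=z/\sqrt2,\qquad a+u=\sqrt2\,i\zeta .
\]
The multiplier $(-1)^k$ changes $u$ into $-u$, so it is an isomorphism $M^{p,q}_s\to W^{p,q}_s$. It commutes with $m(\cL)$. Hence all our results for $\cL$ also hold with $W$ in place of $M$.

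For $\cH$ the same description holds with the usual Bargmann transform, $\Omega=\bC^d$ and $X=u=(x-i\xi)/\sqrt2$. We let $A$ denote either operator; when $A=\cH$, the variable $a$ is to be omitted. Define
\[
(D,\Pi X,\Pi'X)=\begin{cases}(2d,\ a+u,\ u)&(A=\cL),\\ (d,\ \operatorname{Im}u,\ \operatorname{Re}u)&(A=\cH).\end{cases}
\]
Thus $\Pi X\in\bR^D$ is the frequency, up to a linear isomorphism. For $\kappa,\lambda\in\bZ^D$ consider the \emph{slabs} and the \emph{cells}
\[
\Sigma_\kappa=\{X:\Pi X\in\kappa+[0,1)^D\},\qquad U_{\kappa,\lambda}=\{X\in\Sigma_\kappa:\Pi'X\in\lambda+[0,1)^D\}.
\]
Sequences indexed by cells are normed by $\|c\|_{\ell^{p,q}_s}=\big\|\|\lan(\kappa,\lambda)\ran^sc_{\kappa,\lambda}\|_{\ell^p_\lambda}\big\|_{\ell^q_\kappa}$. Young's inequality reads
\begin{equation}\label{eq-young}
\|b*c\|_{\ell^{p,q}_s}\lesssim\|b\|_{\ell^{1,1}_{|s|}}\|c\|_{\ell^{p,q}_s}.
\end{equation}
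The function $Y\mapsto e^{|Y|^2/2}|\cG f(X+Y)|$ is subharmonic, so $|\cG f(X)|\lesssim\int_{|Y|\le1}|\cG f(X+Y)|\,dY$. Together with H\"older's inequality, this gives
\begin{equation}\label{eq-discrete}
\|f\|_{M^{p,q}_s}\asymp\Big\|\Big(\sup_U|\cG f|\Big)_U\Big\|_{\ell^{p,q}_s}\asymp\Big\|\Big(\int_U|\cG f|\,dX\Big)_U\Big\|_{\ell^{p,q}_s}.
\end{equation}

\subsection{Classical orbits}
Write $X_\theta=(a,e^{i\theta}u)$. An \emph{orbit} is a set $O=\{X_\theta:\theta\in\bT\}$ with $u\ne0$. It has center $a$ and radius $r=|u|$, and we always write
\[
R=1+r.
\]
Let $\mu_O$ be the rotation invariant measure on $O$ of total mass $R$. A neighbourhood of $O$ of fixed width has volume $\asymp R$. The rotations are isometries, so all points of one orbit have the same distance from another orbit.

A finite family $\Gamma$ of orbits is \emph{separated} if their mutual distances are at least $1$. We identify $\Gamma$ with its union, and set $\mu_\Gamma=\sum_{O\in\Gamma}\mu_O$ and
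\[
\|G\|_{L^{p,q}_s(\Gamma)}=\big\|\,\|\lan X\ran^sG\|_{L^p(\Sigma_\kappa,\mu_\Gamma)}\big\|_{\ell^q_\kappa}.
\]

\begin{lemma}\label{lem-orbits}
The following hold uniformly over separated families $\Gamma$.
\begin{enumerate}
\item[(i)] $\big\|(\int_U|G|\,d\mu_\Gamma)_U\big\|_{\ell^{p,q}_s}\lesssim\|G\|_{L^{p,q}_s(\Gamma)}\lesssim\big\|(\sup_{U\cap\Gamma}|G|)_U\big\|_{\ell^{p,q}_s}$.
\item[(ii)] If each orbit of $\Gamma$ is replaced by one at distance at most $h$ from it, the resulting indexed family splits into $O(\lan h\ran^{2D})$ separated families.
\end{enumerate}
\end{lemma}

\begin{proof}
By comparing volumes, a ball of radius $\rho\ge1$ meets $O(\rho^{2D})$ orbits of $\Gamma$. Since $\mu_O(U)\lesssim1$, we get $\mu_\Gamma(U)\lesssim1$, and (i) follows from H\"older's inequality. In (ii), two new orbits at distance less than $1$ come from orbits at distance less than $1+2h$. Each orbit of $\Gamma$ has $O(\lan h\ran^{2D})$ such neighbours, so a greedy colouring gives the splitting.
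\end{proof}

\subsection{Poisson windows}
For $r>0$, $k\in\bN$ and $x\in\bR$ let
\[
w_r(k)=R\,e^{-r^2}\frac{r^{2k}}{k!},\qquad y_r(x)=1+\frac{|x-r^2|}{R}.
\]
Considering $x\ge1$ and $0\le x<1$ separately, we see that
\begin{equation}\label{eq-y}
|\sqrt x-r|\le y_r(x),\qquad\text{hence}\qquad y_r(x)^{-1}\lesssim\frac{\sqrt{1+x}}R\lesssim y_r(x)\qquad(x\ge0).
\end{equation}

\begin{lemma}\label{lem-poisson}
For $j\in\bN$ and $k\in\bZ$ we have $|\nabla^jw_r(k)|\lesssim_jR^{-j}e^{-y_r(k)}$. Moreover,
\[
\|mw_r\|_{p\to q}\lesssim\sum_{n\in\bN}e^{-|n-r|/2}\|m\chi_n\|_{p\to q},\qquad\|m\chi_n\|_{p\to q}\lesssim\|mw_{n+1}\|_{p\to q}.
\]
\end{lemma}

\begin{proof}
The generating function of $\nabla^jw_r$ is $R(1-z)^je^{r^2(z-1)}$. For $z=e^{\pm1/R+i\theta}$ with $|\theta|\le\pi$,
\[
|1-z|\lesssim R^{-1}+|\theta|,\qquad|z^{-k}e^{r^2(z-1)}|\lesssim e^{\mp(k-r^2)/R}e^{-cR^2\theta^2}.
\]
Cauchy's formula on the circle corresponding to the sign of $k-r^2$ gives the first claim.

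The sequence $\chi_n$ is supported on $O(1+n)$ integers, and $|\nabla\chi_n|\lesssim(1+n)^{-1}$. The same holds for $\tilde\chi_n=\sum_{|j-n|\le1}\chi_j$, which equals $1$ on the support of $\chi_n$. By the first claim and \eqref{eq-y},
\[
|w_r\tilde\chi_n|+(1+n)|\nabla(w_r\tilde\chi_n)|\lesssim e^{-|n-r|/2}.
\]
Applying \eqref{eq-carlson} to $mw_r=\sum_n(w_r\tilde\chi_n)(m\chi_n)$ gives the second claim.

By Stirling's formula, $w_{n+1}(k)\asymp1$ when $|\sqrt k-n|\le2$. So $\chi_n/w_{n+1}$ is bounded and has differences $O((1+n)^{-1})$. The last claim follows from \eqref{eq-carlson}.
\end{proof}

\section{Transference to classical orbits and the characterization}

We attach to $m$ the entire function $E_m(z)=\sum_km_kz^k/k!$ and the kernels
\[
K_r(\theta)=Re^{-r^2}E_m(r^2e^{i\theta})=\sum_km_kw_r(k)e^{ik\theta}.
\]
They define a convolution along each orbit:
\[
\cC_mG(X)=\int_\bT K_{|u|}(\theta)\,G(X_{-\theta})\,d\theta .
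\]

\begin{theorem}\label{thm-transf}
Let $A\in\{\cL,\cH\}$, $1\le p_1,q_1,p_2,q_2\le\infty$ and $s_1,s_2\in\bR$. Then
\[
\|m(A)\|_{M^{p_1,q_1}_{s_1}\to M^{p_2,q_2}_{s_2}}\asymp\sup_{\Gamma\text{ separated}}\|\cC_m\|_{L^{p_1,q_1}_{s_1}(\Gamma)\to L^{p_2,q_2}_{s_2}(\Gamma)} .
\]
The left side may be computed on the whole space or on Schwartz functions only.
\end{theorem}

\begin{proof}
Write $\|\cdot\|_{[i]}$ for the norm with indices $p_i,q_i,s_i$ of a distribution, of a function on a separated family, or of a sequence indexed by cells.

\emph{Step 1: the lower bound.} We use the standard extraction of a diagonal by random signs. Let $\Gamma=\{O_j\}$ be separated and $\|G\|_{[1]}<\infty$. For independent uniform signs $\eps_j$ define the Schwartz functions
\[
f_j=\int G(Y)\phi_Y\,d\mu_{O_j}(Y),\qquad f^\eps=\sum_j\eps_jf_j .
\]
By \eqref{eq-gram}, $|\cG f^\eps(X)|\le\int e^{-|X-Y|^2/2}|G(Y)|\,d\mu_\Gamma(Y)$. Hence $\|f^\eps\|_{[1]}\lesssim\|G\|_{[1]}$, by \eqref{eq-young}, \eqref{eq-discrete} and Lemma \ref{lem-orbits}(i).

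Formula \eqref{eq-gram} also gives $\cG(m(A)\phi_{X_{-\theta}})(X)=K_r(\theta)/R$. Therefore, for $X\in O_j$,
\[
\cC_mG(X)=\cG(m(A)f_j)(X)=\bE\big[\eps_j\,\cG(m(A)f^\eps)(X)\big].
\]
Thus $|\cC_mG|\le\bE|\cG(m(A)f^\eps)|$ on $\Gamma$. Lemma \ref{lem-orbits}(i) and \eqref{eq-discrete} yield
\[
\|\cC_mG\|_{[2]}\lesssim\bE\|m(A)f^\eps\|_{[2]}\lesssim\|m(A)\|\,\|G\|_{[1]}.
\]

\emph{Step 2: a formula on complex lines.} Assume now that the supremum in the statement, call it $\mathbf C$, is finite. Let $f\in M^{p_1,q_1}_{s_1}$, $F=\cG f$ and $H=\cG(m(A)f)$. Fix $a$ and a unit vector $\omega\in\bC^d$. The function $\varphi(z)=e^{|z|^2/2}F(a,z\omega)$ is entire on $\bC$, and $F$ has polynomial growth. So the $k$th Taylor coefficient of $\varphi$ is $(\pi k!)^{-1}\int_\bC\varphi(z)\bar z^ke^{-|z|^2}dz$, where $dz$ is area measure. Multiplying by $m_kr^k$ and summing, we get
\[
e^{r^2/2}H(a,r\omega)=\frac1\pi\int_\bC E_m(r\bar z)\varphi(z)e^{-|z|^2}\,dz .
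\]
Put $z=(r+h)e^{-i\theta}$ and $\rho=\sqrt{r(r+h)}$. The identity becomes
\[
H(a,r\omega)=2\int_{-r}^\infty\frac{r+h}{1+\rho}\,e^{-h^2/2}H_h(a,r\omega)\,dh,
\]
where
\[
H_h(a,r\omega)=\int_\bT K_\rho(\theta)F\big(a,(r+h)e^{-i\theta}\omega\big)\,d\theta .
\]
Set $H_h=0$ where $r+h\le0$. Since $\rho$ lies between $r$ and $r+h$,
\begin{equation}\label{eq-H}
|H|\lesssim\int_\bR\lan h\ran e^{-h^2/2}|H_h|\,dh .
\end{equation}

\emph{Step 3: the estimate on a separated family.} Fix $\Gamma$ and $h$, and discard the orbits with $r+h\le0$. Replace the orbit of $(a,r\omega)$ by that of $(a,\rho\omega)$. By Lemma \ref{lem-orbits}(ii) the new orbits form $O(\lan h\ran^{2D})$ separated families $\Gamma'$. On each of them define $G_{\Gamma'}(a,\rho\omega)=F(a,(r+h)\omega)$, so that
\[
H_h(a,r\omega)=\cC_mG_{\Gamma'}(a,\rho\omega).
\]
The three points involved are within distance $|h|$ of each other, and the masses of the orbits satisfy $1+r\le(1+|h|)(1+\rho)$. Hence \eqref{eq-young}, \eqref{eq-discrete} and Lemma \ref{lem-orbits}(i) give, for some fixed $N$,
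\[
\|G_{\Gamma'}\|_{[1]}\lesssim\lan h\ran^N\|f\|_{[1]},\qquad
\Big\|\Big(\int_U|H_h|\,d\mu_\Gamma\Big)_U\Big\|_{[2]}\lesssim\lan h\ran^N\sum_{\Gamma'}\|\cC_mG_{\Gamma'}\|_{[2]} .
\]
We use the definition of $\mathbf C$ and integrate in $h$ by \eqref{eq-H}. The result is
\begin{equation}\label{eq-onGamma}
\Big\|\Big(\int_U|H|\,d\mu_\Gamma\Big)_U\Big\|_{[2]}\lesssim\mathbf C\|f\|_{[1]} .
\end{equation}

\emph{Step 4: averaging over families.} Let $(O_j)_{j\ge1}$ be a maximal collection of orbits with mutual distances at least $1$. Their $2$-neighbourhoods $V_j$ are rotation invariant and cover $\Omega$. Let $O_j'$ be the orbit of a uniformly distributed point of $V_j$. Then
\[
\bE\,\mu_{O'_j}=|V_j|^{-1}(1+|u|)1_{V_j}\,dX\gtrsim1_{V_j}\,dX .
\]
By Lemma \ref{lem-orbits}(ii), the orbits $O_1',\dots,O_J'$ split into a bounded number of separated families. Apply \eqref{eq-onGamma} to these, take expectations and let $J\to\infty$. This gives $\|(\int_U|H|\,dX)_U\|_{[2]}\lesssim\mathbf C\|f\|_{[1]}$, and \eqref{eq-discrete} concludes the proof.
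\end{proof}

The adjoint of $\cC_m$ with respect to $\mu_\Gamma$ is $\cC_{\overline m}$. So the norm of $m(A)$ on $M^{p,q}$ is comparable to that of $\overline m(A)$ on $M^{p',q'}$, endpoints included. We refer to this as duality.

\subsection{The multipliers from $M^p_{s_1}$ to $M^q_{s_2}$}
When the norms are not mixed, the slabs play no role and the orbits decouple.

\begin{theorem}\label{thm-char}
Let $1\le p,q\le\infty$ and $s_1,s_2\in\bR$. Set $1/\tau=(1/q-1/p)_+$ and
\[
b_n=(1+n)^{s_2-s_1+\frac1q-\frac1p}\|m\chi_n\|_{p\to q},\qquad n\in\bN .
\]
\begin{enumerate}
\item[(i)] We have $\|m(\cH)\|_{M^p_{s_1}\to M^q_{s_2}}\asymp\|((1+n)^{(2d-2)/\tau}b_n)_n\|_{\ell^\tau}$.
\item[(ii)] Suppose that $p\le q$ and $s_1\ge s_2$, or that $p>q$ and $s_1-s_2>2d/\tau$. Then
\[
\|m(\cL)\|_{M^p_{s_1}\to M^q_{s_2}}\asymp\|((1+n)^{(4d-2)/\tau}b_n)_n\|_{\ell^\tau}.
\]
In all other cases $m(\cL)\colon M^p_{s_1}\to M^q_{s_2}$ is bounded only for $m=0$.
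\end{enumerate}
\end{theorem}

\begin{proof}
The weight $\lan X\ran$ is constant on an orbit $O$. The norm of $\cC_m$ on that orbit is therefore
\[
\mathbf c(O)=\lan X\ran^{s_2-s_1}R^{\frac1q-\frac1p}\|mw_r\|_{p\to q}.
\]
On $\Gamma$, the operator $\cC_m$ is block diagonal from an $\ell^p$ sum to an $\ell^q$ sum. Its norm is thus $\|(\mathbf c(O))_{O\in\Gamma}\|_{\ell^\tau}$.

Let $A=\cH$. A shell of bounded width about the sphere $|u|=n+1$ has volume $\asymp(1+n)^{2d-1}$. So a separated family has $O((1+n)^{2d-2})$ orbits with $n<r\le n+1$. For the same reason, a maximal separated family on that sphere has $\gtrsim(1+n)^{2d-2}$ orbits. Orbits on different such spheres are separated. Put $e=s_2-s_1+1/q-1/p+(2d-2)/\tau$. Theorem \ref{thm-transf} gives
\[
\big\|(1+n)^e\|mw_{n+1}\|_{p\to q}\big\|_{\ell^\tau_n}\lesssim\|m(\cH)\|\lesssim\Big\|(1+n)^e\sup_{n<r\le n+1}\|mw_r\|_{p\to q}\Big\|_{\ell^\tau_n}.
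\]
Lemma \ref{lem-poisson} and Young's inequality now prove (i).

Let $A=\cL$. The same upper count holds for the orbits whose centers lie in a given unit cube. It is attained by repeating the families above at the centers $a\in\bZ^{2d}$. So the factor $(1+n)^{s_2-s_1}$ is replaced by the $\ell^\tau(\bZ^{2d})$ norm of $a\mapsto(1+n+|a|)^{s_2-s_1}$. This norm is $\asymp(1+n)^{s_2-s_1+2d/\tau}$ under the hypotheses of (ii), and it is infinite otherwise.
\end{proof}

\begin{corollary}\label{cor-transf}
If $1\le p\le q\le\infty$ and $s_1\ge s_2$, then
\[
\|m(\cL)\|_{M^p_{s_1}\to M^q_{s_2}}\asymp\|m(\cH)\|_{M^p_{s_1}\to M^q_{s_2}},\qquad
\|Q_k\|_{M^p_{s_1}\to M^q_{s_2}}\asymp(1+k)^{\frac12(s_2-s_1+\frac1q-\frac1p)} .
\]
\end{corollary}

\begin{proof}
Here $\tau=\infty$, and $\|1_{\{k\}}\|_{p\to q}=1$.
\end{proof}

The case $p=q$, $s_2=0$ contains the transference theorem of \cite{T}, including its weighted form.

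\subsection{Oscillating multipliers on $M^p$}
For $\gamma>0$, $\delta\ge0$ and $t\in\bR$ let
\begin{equation}\label{eq-osc}
m_k=(d+2k)^{-\delta/2}e^{i\psi(k)},\qquad\psi(x)=t(d+2x)^{\gamma/2}.
\end{equation}
If $\gamma=2$, the phase is linear and does not affect $\|m\chi_n\|_{p\to p}$. In that case $m(A)$ is bounded on $M^p$ uniformly in $t$.

\begin{theorem}\label{thm-osc}
Let $A\in\{\cL,\cH\}$, $1\le p\le\infty$ and $\sigma=|1/p-1/2|$.
\begin{enumerate}
\item[(i)] If $0<\gamma<2$, then $\|e^{itA^{\gamma/2}}\|_{M^p\to M^p}\asymp\lan t\ran^{\sigma/(3-\gamma)}$.
\item[(ii)] If $2<\gamma\le3$ and $t\ne0$, then $A^{-\delta/2}e^{itA^{\gamma/2}}$ is bounded on $M^p$ if and only if $\delta\ge(\gamma-2)\sigma$.
\item[(iii)] If $\gamma>3$, this operator is bounded on $M^p$ for all $t$ when $\delta\ge\sigma$. It is unbounded for almost every $t$ when $\delta<\sigma$.
\end{enumerate}
\end{theorem}

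\begin{proof}
By duality assume $p\le2$. Let $c=m\chi_n$, $N=1+n$ and $L=|t|N^{\gamma-2}$. For $|\sqrt x-n|\le2$ we have $|\psi''(x)|\asymp LN^{-2}$. Hence $c_ke^{-ik\psi'(n^2)}$ has size $O(N^{-\delta})$ and differences $O(N^{-\delta-1}(1+\min\{L,N\}))$. We bound $\|\check c\|_{L^1}$ by \eqref{eq-carlson} and interpolate with $p=2$ to get
\begin{equation}\label{eq-block}
\|c\|_{p\to p}\lesssim N^{-\delta}(1+\min\{L,N\})^\sigma .
\end{equation}
By Theorem \ref{thm-char} this proves all the upper bounds. In (i) we use $\min\{L,N\}\le|t|^{1/(3-\gamma)}$.

For the lower bounds, test on the trigonometric polynomial with coefficients $\tilde\chi_n$. Its $L^1$ norm is $O(1)$ and its $L^\infty$ norm is $O(N)$, so
\begin{equation}\label{eq-test}
\|c\|_{p\to p}\gtrsim N^{1/p-1}\|\check c\|_{L^p}.
\end{equation}
Also $\|\check c\|_{L^2}\asymp N^{1/2-\delta}$. Van der Corput's estimate \cite[Theorem 2.2]{GK} states that $|\sum_{k\in I}e^{i\psi(k)}|\lesssim(1+|I|)\lambda^{1/2}+\lambda^{-1/2}$ if $|\psi''|\asymp\lambda$ on the interval $I$. If $L\lesssim N$, summation by parts and the trivial bound therefore give $\|\check c\|_{L^\infty}\lesssim N^{1-\delta}(1+L)^{-1/2}$. From $\|\check c\|_{L^2}^2\le\|\check c\|_{L^p}^p\|\check c\|_{L^\infty}^{2-p}$ and \eqref{eq-test} we see that \eqref{eq-block} can be reversed when $L\lesssim N$. Taking $N\asymp\lan t\ran^{1/(3-\gamma)}$ proves (i), and letting $n\to\infty$ proves (ii).

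For (iii), expand $\|\check c\|_{L^4}^4$ as a sum over the quadruples $k$, $k+h_1$, $k+h_2$, $k+h_1+h_2$ in the support of $\chi_n$. The phase of each term is $t$ times a second difference of size $\asymp|h_1h_2|N^{\gamma-4}$. There are $O(N^2)$ terms with $h_1h_2=0$. On a bounded interval $I$ we thus have
\[
N^{4\delta}\int_I\|\check c\|_{L^4}^4\,dt\lesssim N^2+N^{5-\gamma}\log^2(2N)\lesssim N^2 .
\]
By Fatou's lemma, for almost every $t$ there is a sequence $n\to\infty$ along which $\|\check c\|_{L^4}\lesssim_tN^{1/2-\delta}$. Along it, $\|\check c\|_{L^p}\ge\|\check c\|_{L^2}^3\|\check c\|_{L^4}^{-2}\gtrsim_tN^{1/2-\delta}$. Then \eqref{eq-test} gives $\|c\|_{p\to p}\gtrsim_tN^{\sigma-\delta}$.
\end{proof}

Exceptional times do occur in (iii). For $\gamma=4$ and $t\in\pi\mathbb Q$ the sequence $e^{i\psi(k)}$ is periodic, and there is no loss.

\section{Mixed norms for the twisted Laplacian}

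From now on $A=\cL$ and there are no weights. The projection $\Pi O$ of an orbit is the circle $\{a+e^{i\theta}u\}\subset\bC^d$. We begin with a description of $K_r$ for smooth multipliers. Let $g_r(\theta)=e^{ir^2\theta}1_{\{|\theta|\le1/R\}}$ for $|\theta|\le\pi$.

\begin{lemma}\label{lem-kernel}
Fix $M,N\in\bN$. Suppose that $m_ke^{ik\theta_r}=c(k)$, where $\theta_r\in\bR$ and $c\in C^\infty([0,\infty))$.
\begin{enumerate}
\item[(a)] If $|c^{(j)}|\le C_rR^{-j}y_r^M$ for $0\le j\le N$, then $|K_r(\theta_r+\theta)|\lesssim C_rR\lan R\theta\ran^{-N}$ for $|\theta|\le\pi$.
\item[(b)] If $|c'|\le\eps|c(r^2)|R^{-1}y_r^M$, and $\eps$ and $1/R$ are small enough in terms of $M$, then $|K_r*g_r(\theta_r+\theta)|\gtrsim|c(r^2)|$ for $|\theta|\le1/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Fourier coefficients of $(1-e^{i\theta})^NK_r(\theta_r+\theta)$ are
\[
\nabla^N(w_rc)(k)=\sum_{0\le j\le\min\{N,k\}}\binom Nj\nabla^{N-j}w_r(k-j)\,\nabla^jc(k).
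\]
By Lemma \ref{lem-poisson} their $\ell^1$ norm is $O(C_rR^{1-N})$. Combine this with the case $N=0$.

(b) We have $|c(k)-c(r^2)|\le\eps|c(r^2)|y_r(k)^{M+1}$ and $\check w_r(\theta)=Re^{r^2(e^{i\theta}-1)}$. By Lemma \ref{lem-poisson}, for $|\theta|\le2/R$,
\[
K_r(\theta_r+\theta)=c(r^2)Re^{ir^2\theta}\big(e^{-r^2\theta^2/2}+O(\eps+R^{-1})\big).
\]
The Gaussian is at least $e^{-2}$ in this range. Convolving with $g_r$ gives the claim.
\end{proof}

Several lower bounds come from a \emph{bush} of circles through the origin. Take finitely many $u_j\in\bC^d\setminus\{0\}$ with mutual distances at least $1$, and let $r_j=|u_j|$. The orbits of $X^j=(-u_j,u_j)$ form a separated family $\Gamma$. Given numbers $\eta_j$, put $G(X^j_\theta)=\eta_jg_{r_j}(\theta)$. This function lives on arcs of mass $1/\pi$ that project into the unit ball, so
\begin{equation}\label{eq-bush}
\|G\|_{L^{p,q}(\Gamma)}\asymp\|\eta\|_{\ell^p}.
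\end{equation}
If Lemma \ref{lem-kernel}(b) applies at $r_j$, then $|\cC_mG|\gtrsim|\eta_jc(r_j^2)|$ on an arc of the $j$th orbit of mass $1/\pi$. This arc projects into the unit ball centered at $(e^{i\theta_{r_j}}-1)u_j$.

\subsection{Oscillating multipliers on $M^{p,q}$}

\begin{theorem}\label{thm-oscmixed}
Let $1\le p,q\le\infty$, $p\ne q$, $\delta\ge0$ and $m(\cL)=\cL^{-\delta/2}e^{it\cL^{\gamma/2}}$.
\begin{enumerate}
\item[(i)] If $0<\gamma\le1$, then $m(\cL)$ is bounded on $M^{p,q}$, locally uniformly in $t$.
\item[(ii)] Let $1<\gamma<2$ and $t\ne0$, or $\gamma=2$ and $t\notin\pi\bZ$. Then $m(\cL)$ is bounded on $M^{p,q}$ if and only if $\delta>2d(\gamma-1)|1/p-1/q|$.
\end{enumerate}
\end{theorem}

\begin{proof}
With $\psi$ as in \eqref{eq-osc}, take $\theta_r=-\psi'(r^2)$ and $c(x)=(d+2x)^{-\delta/2}e^{i(\psi(x)+\theta_rx)}$. By \eqref{eq-y}, locally uniformly in $t$,
\[
|\psi'+\theta_r|\lesssim(2-\gamma)R^{\gamma-3}y_r^5,\qquad|\psi^{(j)}|\lesssim R^{\gamma-2j}y_r^{2j}\quad(j\ge2).
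\]
The $j$th derivative of $(d+2x)^{-\delta/2}$ is $O(R^{-\delta-2j}y_r^{\delta+2j})$. So Lemma \ref{lem-kernel}(a) applies for every $N$, with $C_r\lesssim R^{-\delta}$. Part (b) applies for large $r$, with $\eps\lesssim R^{-1}+(2-\gamma)R^{\gamma-2}$.

\emph{Sufficiency.} Let $\Psi$ be a measure preserving bijection of $\Gamma$ with $|\Pi\Psi X-\Pi X|\le\Lambda$, where $\Lambda\ge1$ is an integer. We claim that
\begin{equation}\label{eq-move}
\|G\circ\Psi\|_{L^{p,q}(\Gamma)}\lesssim\Lambda^{2d|1/p-1/q|}\|G\|_{L^{p,q}(\Gamma)} .
\end{equation}
Indeed, let $\|\cdot\|_{(\Lambda)}$ be the same norm formed with cubes of side $\Lambda$ in place of unit cubes. Each coarse slab is mapped by $\Psi$ into boundedly many neighbouring ones, so $\|G\circ\Psi\|_{(\Lambda)}\lesssim\|G\|_{(\Lambda)}$. By H\"older's inequality, the ratio $\|\cdot\|_{(\Lambda)}/\|\cdot\|_{(1)}$ lies between $1$ and $\Lambda^{2d(1/p-1/q)}$. This proves \eqref{eq-move}.

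The kernel bound gives
\[
|\cC_mG(X)|\lesssim R^{-\delta}\int_\bR\lan h\ran^{-N}|G(X_{-\theta_r-h/R})|\,dh .
\]
The map $X\mapsto X_{-\theta_r-h/R}$ preserves $\mu_\Gamma$ and moves $\Pi X$ by $O(R^{\gamma-1}+|h|)$. Take $N>2d+1$. If $\gamma\le1$, then \eqref{eq-move} and Theorem \ref{thm-transf} prove (i). If $\gamma>1$, the orbits with $2^j\le R<2^{j+1}$ contribute $O(2^{-j\delta+2dj(\gamma-1)|1/p-1/q|})$ to the norm. This is summable under the condition in (ii).

\emph{Necessity.} By duality assume $q<p$. The map $\Theta(u)=(e^{i\theta_{|u|}}-1)u$ is Lipschitz on $\bC^d$, and $|\Theta(u)|\asymp|u|^{\gamma-1}$ for large $|u|$. It maps spheres about the origin onto spheres about the origin, so it is surjective. Fix a large $L$, and for each large $v\in L\bZ^{2d}$ choose $u_v$ with $\Theta(u_v)=v$. The points $u_v$ have mutual distances at least $1$, and the unit balls about distinct $v$ meet distinct unit cubes. If $m(\cL)$ is bounded, the bush built on finitely many $u_v$ gives
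\[
\big\|(|v|^{-\delta/(\gamma-1)}\eta_v)_v\big\|_{\ell^q}\lesssim\|\eta\|_{\ell^p}.
\]
Hence $(|v|^{-\delta/(\gamma-1)})_v\in\ell^\tau$, where $1/\tau=1/q-1/p>0$. This means $\delta>2d(\gamma-1)/\tau$.
\end{proof}

\subsection{The fractional heat semigroup}
For $\nu\le1$, the upper bound below, the condition $q_1\le q_2$ and the sharpness for large times are due to Trapasso \cite{T}.

\begin{theorem}
Let $\nu>0$, $t>0$, $1\le p_1,q_1,p_2,q_2\le\infty$ and $1/\tau=(1/p_2-1/p_1)_+$. Then $e^{-t\cL^\nu}$ is bounded $M^{p_1,q_1}\to M^{p_2,q_2}$ if and only if $q_1\le q_2$. In that case its norm is comparable to $e^{-td^\nu}\min\{t,1\}^{-d/(\nu\tau)}$, uniformly in $t$.
\end{theorem}

\begin{proof}
Put $c(x)=e^{td^\nu-t(d+2x)^\nu}$, $m_k=c(k)$, $\theta_r=0$ and $\Lambda=\min\{t,1\}^{-1/(2\nu)}$. Testing $\cC_m$ on $J$ distant translates in $a$ of one function on one orbit shows that its norm is $\gtrsim_tJ^{1/q_2-1/q_1}$. So $q_1\le q_2$ is necessary. Under this condition we must show that $\|m(\cL)\|\asymp\Lambda^{2d/\tau}$.

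For every $N$ we have
\[
|K_r(\theta)|\lesssim\lan r/\Lambda\ran^{-N}R\lan R\theta\ran^{-N},\qquad|\theta|\le\pi .
\]
For $t\le1$ this follows from Lemma \ref{lem-kernel}(a) and \eqref{eq-y}, since $|c^{(j)}(x)|\lesssim(1+x)^{-j}\lan\sqrt x/\Lambda\ran^{-N}$. For $t\ge1$ it follows from $|K_r|\lesssim\sum_ke^{-|\sqrt k-r|}e^{-(d+2k)^\nu}\lesssim R^{-2N}$. Consequently,
\[
|\cC_mG(X)|\lesssim\lan u/\Lambda\ran^{-N}\int\lan X-Y\ran^{-N}|G(Y)|\,d\mu_\Gamma(Y).
\]
Take $N>4d$. By \eqref{eq-young} and Lemma \ref{lem-orbits}(i), the suprema of the integral over the cells have $\ell^{p_1,q_1}$ norm $\lesssim\|G\|_{L^{p_1,q_1}(\Gamma)}$. On $U_{\kappa,\lambda}$ the factor in front is $\asymp\lan\lambda/\Lambda\ran^{-N}$, whose $\ell^\tau_\lambda$ norm is $\asymp\Lambda^{2d/\tau}$. H\"older's inequality in $\lambda$ gives the upper bound.

A fixed Schwartz ground state shows that $\|m(\cL)\|\gtrsim1$. It remains to treat large $\Lambda$ and $p_2<p_1$. Then Lemma \ref{lem-kernel}(b) applies for $\Lambda/2\le r\le\Lambda$, with $c(r^2)\asymp1$ and $\eps\lesssim1/\Lambda$. Use the bush built on the lattice points of this shell, with $\eta_j=1$. We get $\|G\|_{L^{p_1,q_1}(\Gamma)}\asymp\Lambda^{2d/p_1}$ and $\|\cC_mG\|_{L^{p_2,q_2}(\Gamma)}\gtrsim\Lambda^{2d/p_2}$.
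\end{proof}

\subsection{Multipliers of all modulation spaces}
The role of $M^{\infty,1}$ in the next result is to be expected from the theory of the Weyl product \cite{HTW}. The point here is the explicit condition (iii).

\begin{theorem}\label{thm-all}
Let $h_n=\sup\{e^{-r^2}|E_m(r^2e^{i\theta})|:\ r>0,\ n\le r|e^{i\theta}-1|<n+1\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $m(\cL)$ is bounded on $M^{p,q}$ for all $1\le p,q\le\infty$;
\item[(ii)] $m(\cL)$ is bounded on $M^{\infty,1}$;
\item[(iii)] $\sum_{n\in\bN}(1+n)^{2d-1}h_n<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). The constant function $1$ belongs to $M^{\infty,1}$, and $B1=c_de^{-\bar a\cdot u}$ with $c_d>0$. At $X=(-v,e^{i\theta}v)$ with $|v|=r$ we therefore have
\[
\cG(m(\cL)1)(X)=c_de^{-r^2}E_m(r^2e^{i\theta}).
\]
As $v$ varies, $\Pi X$ sweeps the sphere of radius $r|e^{i\theta}-1|$. If this radius lies in $[n,n+1)$, the sphere meets $\gtrsim(1+n)^{2d-1}$ unit cubes. Each cube occurs for boundedly many $n$. By \eqref{eq-discrete}, the sum in (iii) is $\lesssim\|m(\cL)1\|_{M^{\infty,1}}$.

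Assume (iii). For $X\in O$ we have $|\cC_mG(X)|\le\int h_{\lfloor|X-Y|\rfloor}|G(Y)|\,d\mu_O(Y)$. For $X,Y\in O$ the vectors $\Pi(X-Y)$ and $\Pi'(X-Y)$ coincide and have length $|X-Y|$. So $(\sup_{U\cap\Gamma}|\cC_mG|)_U$ is dominated by the convolution of $(\int_U|G|\,d\mu_\Gamma)_U$ with
\[
b(\kappa,\lambda)=1_{\{|\kappa-\lambda|\le C\}}\max\{h_n:\big|n-|\kappa|\big|\le C\},
\]
where $C$ depends only on $d$. This sequence is summable by (iii). Now \eqref{eq-young}, Lemma \ref{lem-orbits}(i) and Theorem \ref{thm-transf} give (i).
\end{proof}

\subsection{Special Hermite expansions and eigenprojections}

\begin{theorem}
Let $1\le p,q\le\infty$ and $S_n=\sum_{k\le n}Q_k$. If $1<p=q<\infty$, then $S_nf\to f$ in $M^{p,q}$ for every $f\in M^{p,q}$. In all other cases $\|S_n\|_{M^{p,q}\to M^{p,q}}\to\infty$, and $(S_nf)$ is unbounded for some $f$ in the closure of $\cS$ in $M^{p,q}$.
\end{theorem}

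\begin{proof}
Let $m=1_{\{k\le n\}}$. For $1<p=q<\infty$, the theorem of M.~Riesz and Theorem \ref{thm-char} show that the $S_n$ are uniformly bounded. Convergence follows from the density of $\cS$. In the other cases the last assertion follows from the growth of the norms, by the uniform boundedness principle.

Take $r=\sqrt n$, and let $Z$ be a Poisson variable with mean $n$. By the central limit theorem, as $n\to\infty$,
\begin{equation}\label{eq-clt}
R^{-1}e^{-inh/r}K_r(h/r)=\bE\big[1_{\{Z\le n\}}e^{ih(Z-n)/r}\big]\longrightarrow\Phi(h)=\frac1{\sqrt{2\pi}}\int_{-\infty}^0e^{ihx-x^2/2}\,dx .
\end{equation}
The convergence is locally uniform, because these functions of $h$ are $1$-Lipschitz. Integration by parts gives $\Phi(h)=(\sqrt{2\pi}\,ih)^{-1}+O(h^{-2})$. Hence $\|K_r\|_{L^1}\to\infty$, and a single orbit settles the cases $p=q\in\{1,\infty\}$.

By duality it remains to consider $p<q$. We use the Besicovitch construction \cite[Chapter X, Section 1]{S}, in the following rescaled form. For every $\eps>0$ there are $J\ge1/\eps$ rectangles $T_j\subset\bC$ of size $4\times2L$, where $L=2J$, such that $|\bigcup T_j|\le8\eps JL$, while suitable translates $\tilde T_j$ by $4L$ along their long axes are pairwise disjoint. Let $x_j$ be the center of $\tilde T_j$, and let $x_j+4Le_j$ be the center of $T_j$.

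Identify $\bC$ with $\bC\times\{0\}\subset\bC^d$, and let $\Gamma$ consist of the orbits of $X^j=(x_j+ire_j,-ire_j)$. For large $n$ this family is separated. Indeed, the distance between two centers tends to infinity if $e_j\ne e_l$, and it equals $|x_j-x_l|\ge4$ if $e_j=e_l$. Moreover, $\Pi X^j_{h/r}\to x_j+he_j$ locally uniformly in $h$. Define
\[
G(X^j_{h/r})=e^{inh/r}1_{\{|h|\le L/2\}},\qquad|h|\le\pi r .
\]
For small $\eps$ and large $n$, every unit square met by the projection of the $j$th supporting arc lies in $\tilde T_j$. So $G$ lives on $O(JL)$ slabs, each meeting only one arc, and $\|G\|_{L^{p,q}(\Gamma)}\lesssim(JL)^{1/q}$.

For $|h-4L|\le L/2$, formula \eqref{eq-clt} gives, uniformly in $h$,
\[
|\cC_mG(X^j_{h/r})|\longrightarrow\frac1{2\pi}\Big|\int_{|h'|\le L/2}\Phi(h-h')\,dh'\Big|\gtrsim1,
\]
since $L$ is large. These arcs have total mass $\asymp JL$. The unit squares met by their projections lie in $\bigcup T_j$, so there are at most $8\eps JL$ of them. By H\"older's inequality,
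\[
(JL)^{1/p}\lesssim(\eps JL)^{1/p-1/q}\|\cC_mG\|_{L^{p,q}(\Gamma)} .
\]
Theorem \ref{thm-transf} yields $\liminf_n\|S_n\|\gtrsim\eps^{1/q-1/p}$, and $\eps$ is arbitrarily small.
\end{proof}

For the last result we need a theorem of Chang, Dosidis and Kim \cite[Theorem 1.2]{CDK}, which we state after a dilation. For $b\ge0$ on $\bR^2$, let $\cN_nb(x)$ be the supremum of the averages of $b$ over the $5$-neighbourhoods of the circles of radius $n$ through $x$. Then, for $n>10$, $1\le\tau\le\infty$ and $\eps>0$,
\begin{equation}\label{eq-cdk}
\|\cN_nb\|_{L^\tau}\lesssim_\eps(1+n)^{(2/\tau-1)_++\eps}\|b\|_{L^\tau}.
\end{equation}
For $n\le10$ this bound is trivial.

\begin{theorem}\label{thm-proj}
Let $d=1$, $1\le p,q\le\infty$ and $\varrho=\max\{0,\frac1{2p}-\frac1q,\frac1{2p'}-\frac1{q'}\}$. For every $\eps>0$,
\[
(1+k)^\varrho\lesssim\|Q_k\|_{M^{p,q}\to M^{p,q}}\lesssim_\eps(1+k)^{\varrho+\eps}.
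\]
\end{theorem}

\begin{proof}
Here $K_r(\theta)=w_r(k)e^{ik\theta}$. For the upper bound we may assume $p<q$, by duality and Corollary \ref{cor-transf}. Suppose first that all radii in $\Gamma$ lie in $(n,n+1]$, so that $|K_r|\lesssim e^{-|n-\sqrt k|}$.

Let $b\ge0$ be constant on the unit squares of $\bR^2$. If $x$ lies in a unit square met by $\Pi O$, then all squares met by $\Pi O$ lie within distance $5$ of one circle of radius $n$ through $x$. So the mean of $b\circ\Pi$ on $O$ is $\lesssim\cN_nb(x)$. Jensen's inequality on each orbit gives
\[
\int|\cC_mG|^p\,b\circ\Pi\,d\mu_\Gamma\lesssim e^{-p|n-\sqrt k|}\sum_\kappa\Big(\inf_{\kappa+[0,1)^2}\cN_nb\Big)\int_{\Sigma_\kappa}|G|^p\,d\mu_\Gamma .
\]
Take the supremum over $\|b\|_{L^\tau}\le1$ with $\tau=(q/p)'$. By \eqref{eq-cdk}, the norm of $\cC_m$ on $L^{p,q}(\Gamma)$ is $\lesssim_\eps e^{-|n-\sqrt k|}(1+n)^{(1/p-2/q)_++\eps}$. Summing over $n$ proves the upper bound.

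A nonzero projection has norm at least $1$. For large $k$ let $r=\sqrt k$, and use the bush built on a maximal $1$-separated subset of the circle $|u|=r$, with $\eta_j=1$. By \eqref{eq-bush}, $\|G\|_{L^{p,q}(\Gamma)}\asymp r^{1/p}$. On all of $\Gamma$ we have $|\cC_mG|=w_r(k)/(\pi R)\asymp1/r$. The projected circles pass within distance $1$ of every point of the disc of radius $2r$, so $\gtrsim r^2$ slabs have mass $\gtrsim1$. Therefore
\[
\|Q_k\|_{M^{p,q}\to M^{p,q}}\gtrsim r^{2/q-1-1/p}=k^{\frac1{2p'}-\frac1{q'}} .
\]
Duality gives the remaining lower bound.
\end{proof}

\end{document}
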